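\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newcommand{\reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}

\title{Fair Collective Schedules:\\ Every Group Can Get Half of Its Share, and No More Is Possible}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A collective schedule orders public jobs of different lengths on behalf of a population. We ask how fair it can be to all groups at once, if a group forming a fraction $s$ of the population is entitled to a fraction $s$ of the machine's speed. For all convex preferences over completion times, and under arbitrary precedence constraints, we prove that there is a schedule on which no group can improve using half of its entitlement. The schedule meets a stronger guarantee, which concerns the average member of each group. The factor two is optimal for both statements, and for the stronger one it is optimal already for total tardiness. In polynomial time we achieve the factor $2+\eps$ for weighted completion times, and the factor $30$ for tardiness and other convex costs.
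\end{abstract}

\section{Introduction}

A town has one construction crew and a list of projects. Two thirds of the residents live in the north. A plan that minimizes total dissatisfaction may finish a long series of northern projects before it starts a few short southern ones. The southerners then have a simple complaint. They pay for a third of the crew, and a crew working at a third of the pace, but for them, would serve them sooner. Any group can raise such a complaint, including a group whose members disagree about most projects and can only settle on a compromise. Is there always a plan to which no group can object?

Pascual, Rzadca and Skowron~\cite{PRS} introduced collective schedules to model decisions of this kind. They pointed out that fairness in a schedule is a global matter, since an agent who loses early can be compensated later. They ended by asking for further desirable properties of collective schedules, for algorithms that achieve them, and for a treatment of richer models, such as jobs with dependencies. Their rules based on tardiness give a minority no protection of the above kind (Example~\ref{ex:sumT}). Their processing-time-aware (PTA) Condorcet principle does protect minorities, but it compares only two jobs at a time and cannot always be satisfied.

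We study the complaint of the southerners in full generality. The resulting property is the \emph{core} of the scheduling problem. For two jobs it is the PTA Condorcet principle (Example~\ref{ex:pta}). We determine exactly how well it can be approximated.

\subsection{Overview of Our Contributions}

Each agent has a cost that depends on all the completion times. A schedule is \emph{$\beta$-stable} if no group of relative size $s$ can make all its members strictly better off on a machine of speed $s/\beta$. It is \emph{$\beta$-proportional} if, for every such group and every alternative schedule, the speed that a member needs in order to gain from the alternative is at least $s/\beta$ on average. Proportionality implies stability. We prove the following.
\begin{enumerate}
\item If preferences are convex, then a $2$-proportional schedule exists, also under precedence constraints (Theorem~\ref{thm:exist}). This covers total tardiness with respect to preferred schedules, lateness, weighted completion time and all monotone norms. Different agents may have costs of different kinds.
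\item The factor $2$ is optimal. For proportionality this holds in the original tardiness model of~\cite{PRS}, and for weighted completion times (Theorem~\ref{thm:lbprop}). For stability it holds for convex costs (Theorem~\ref{thm:lbstable}). Exact stability can fail even for weighted completion times (Proposition~\ref{prop:empty}).
\item For weighted completion times, a $(2+\eps)$-proportional schedule can be computed in polynomial time (Theorem~\ref{thm:linear}).
\item For tardiness and other efficiently computable convex costs, a $30$-proportional schedule can be computed in polynomial time (Theorem~\ref{thm:convex}).
\end{enumerate}

Our main tool is the \emph{horizon} of a job. This is an upper bound on its completion time in Smith's order that, unlike the completion time itself, varies continuously with the weights of the jobs. It lets us apply a fixed-point theorem to ordinary, deterministic schedules. For linear costs the fixed-point equation turns out to be monotone, so it can be solved efficiently.

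\subsection{Related Work}

\textbf{Scheduling:} Subsequent work on collective schedules has concentrated on consistency axioms and on the complexity of particular rules. Durand and Pascual~\cite{DP} reconcile the PTA Condorcet principle with reinforcement, and Durand~\cite{Dur} proves hardness for few agents. We know of no earlier core-type guarantee in this model. We use Smith's rule~\cite{Smith} and its extension to precedence constraints by Sidney~\cite{Sidney}. A factor $2$ is familiar from approximating a \emph{single} weighted completion time objective~\cite{HSSW,CM,MQW}.

\medskip\noindent
\textbf{Computational social choice:} For divisible public goods, Lindahl equilibria lie in the core~\cite{Foley,FGM}. Theorem~\ref{thm:exist} can be seen as merging this idea with the factor-two bounds just mentioned. For indivisible goods the core may be empty~\cite{FMS,PPS}, though it was recently shown to be nonempty in approval-based committee elections~\cite{BGP}. For arbitrary monotone preferences, Jiang, Munagala and Wang~\cite{JMW} proved that a $32$-stable committee exists and that no factor below $2$ is possible. To our knowledge the optimal factor in their setting is still unknown. Their argument can be run with pairs (schedule, speed) as candidates, so we do not claim novelty for the mere existence of some constant for stability. Our contributions are the optimal constant, the guarantee on averages, and the algorithms.

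Proportional rankings~\cite{SLBPE,Sko26} protect cohesive groups in each prefix separately, and Lederer~\cite{Led} studies proportionality for the number of agreeing pairs. Our groups need not be cohesive, and their members may trade early jobs against late ones. Averaging over the members of a group follows the idea of the proportionality degree~\cite{Sko21}.

\section{The Collective Scheduling Model}

There are agents $N=\{1,\dots,n\}$ and $m$ jobs. Job $j$ has a positive integer length $p_j$, and $P=\sum_j p_j$. A partial order $\prec$ on the jobs, possibly empty, gives the precedence constraints. A \emph{schedule} $\sigma$ executes the jobs on one machine in an order that extends $\prec$, without gaps or preemption. Its vector of completion times is $C(\sigma)$. On a machine of speed $v$ the same schedule has completion times $C(\sigma)/v$. For a vector $x$ and a set of jobs $A$ we write $x(A)=\sum_{j\in A}x_j$, and $t^+=\max(t,0)$.

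Agent $a$ has a continuous, nondecreasing cost function $c_a\colon\reals^m_{\ge0}\to\reals$. We write $c_a(\sigma)$ for $c_a(C(\sigma))$. Her preferences are \emph{convex} if every set $\{y: c_a(y)<x\}$ is convex. This holds whenever $c_a$ is a convex function. The two main examples are:
\begin{description}
\item[Total tardiness.] As in~\cite{PRS}, the agent has a preferred schedule $\sigma_a$, and $c_a(y)=\sum_j (y_j-C_j(\sigma_a))^+$.
\item[Weighted completion time.] The agent has weights $w_a\ge0$, and $c_a(y)=w_a\cdot y$.
\end{description}

\subsection{Stability and Proportionality}

\begin{definition}[Stability]
A schedule $\sigma$ is $\beta$-stable if there are no nonempty group $S\subseteq N$ and schedule $\tau$ such that, for $v=|S|/(\beta n)$, we have $c_a(C(\tau)/v)<c_a(\sigma)$ for all $a\in S$.
\end{definition}

If such $S$ and $\tau$ exist, we say that $S$ \emph{blocks} $\sigma$. The $1$-stable schedules form the core.

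\begin{example}\label{ex:pta}
There are two jobs, $k$ and $\ell$, and each agent's cost is the completion time of the job she ranks first. Let a fraction $s$ rank $k$ first. The schedule $(\ell,k)$ is blocked, for $\beta=1$, exactly when $p_k/s<p_k+p_\ell$, that is, when $s>p_k/(p_k+p_\ell)$. Up to ties, this is the PTA Condorcet principle.
\end{example}

\begin{example}\label{ex:sumT}
The rule that minimizes the sum of the agents' tardiness is not $\beta$-stable for any constant $\beta$. Fix an integer $k\ge1$, and let $K=14k^2$ and $Q=K^2$. Take a sequence $A$ of $Q$ unit jobs, a sequence $B$ of $K$ unit jobs, and a job $G$ of length $5k(Q+K)$. Agents 1 and 2 prefer $(A,G,B)$, and agent 3 prefers $(B,G,A)$.

An optimal schedule ends with $G$. Indeed, moving $G$ to the end costs at most $3(Q+K)$ in total, and saves at least $4(Q+K)$ on any job that $G$ passes. If $x$ pairs have a job of $B$ before a job of $A$, then the unit jobs contribute at least $2x+(QK-x)$ to the total tardiness. In $(A,B,G)$ they contribute $QK$. So $x=0$ at the optimum, and agent 3 has tardiness at least $QK=K^3$. If she runs $(B,A,G)$ at speed $1/k$, her tardiness is at most $kK^2+6k^2(Q+K)<K^3$.
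\end{example}

A group fails to block as soon as a single member does not gain. The next notion is more demanding. The \emph{break-even speed} of agent $a$ for an alternative $\tau$ to $\sigma$ is
\[
b_a(\tau,\sigma)=\inf\{v>0: c_a(C(\tau)/v)<c_a(\sigma)\},
\]
with $\inf\emptyset=\infty$. It depends only on her ordinal preferences. For a nonzero weighted completion time cost it equals $c_a(\tau)/c_a(\sigma)$.

\begin{definition}[Proportionality]
A schedule $\sigma$ is $\beta$-proportional if for every nonempty group $S\subseteq N$ and every schedule $\tau$,
\[
\frac1{|S|}\sum_{a\in S}b_a(\tau,\sigma)\ \ge\ \frac{|S|}{\beta n}.
\]
\end{definition}

If $S$ blocks $\sigma$ using $\tau$, then by continuity $b_a(\tau,\sigma)<|S|/(\beta n)$ for all $a\in S$. Hence every $\beta$-proportional schedule is $\beta$-stable.

\section{The Optimal Guarantee}

\subsection{Horizons}

Let $W\in\reals^m_{>0}$ be a vector of job weights. Its \emph{densities} $\rho=\rho(W)$ minimize $\sum_j p_j(\rho_j-W_j/p_j)^2$ subject to $\rho_i\ge\rho_j$ whenever $i\prec j$. Without precedence constraints, $\rho_j=W_j/p_j$. As a projection onto a polyhedral cone, $\rho$ is continuous in $W$ and computable in polynomial time.

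A \emph{block} is a maximal set $B$ of jobs with a common density $\rho_B$. (These are the blocks of Sidney's decomposition.) A set $A$ is \emph{initial} if $i\prec j\in A$ implies $i\in A$. We may slightly increase $\rho$ on $A\cap B$, or slightly change it in either direction on $B$, without violating the constraints. Optimality therefore gives
\begin{equation}\label{eq:block}
W(B)=\rho_B\,p(B)\qquad\text{and}\qquad W(A\cap B)\le\rho_B\,p(A\cap B)
\end{equation}
for every block $B$ and initial set $A$. In particular, all densities are positive.

Let $\sigma(W)$ be any schedule that executes the jobs in nonincreasing order of density. The \emph{horizon} of job $j$ is
\[
H_j(W)=\sum_k p_k\min\{1,\rho_k/\rho_j\}.
\]
It is continuous in $W$ and constant on blocks. Every job that precedes $j$ in $\sigma(W)$ contributes its full length, and so does $j$. Thus
\begin{equation}\label{eq:horizon}
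1\le C_j(\sigma(W))\le H_j(W)\le P.
\end{equation}

The next lemma says that no part of the weight can be served much earlier than its horizons.

\begin{lemma}\label{lem:key}
Let $H=H(W)$. For every vector $0\le W'\le W$ and every schedule $\tau$,
\[
W'\cdot C(\tau)\ \ge\ \frac{(W'\cdot H)^2}{2\,W\cdot H}.
\]
\end{lemma}

\begin{proof}
Let $r(t)$ be the density of the job that $\sigma(W)$ executes at time $t$, and let $r(t)=0$ for $t>P$. Put $\pi(t)=\int_t^\infty r$; one may think of it as the price of time $t$. Both $r$ and $\pi$ are nonincreasing. For every job $j$ and every $t\ge0$,
\begin{equation}\label{eq:price}
\rho_jH_j=\int_0^\infty\min\{\rho_j,r(u)\}\,du\le t\rho_j+\pi(t).
\end{equation}
By the first part of~\eqref{eq:block},
\[
W\cdot H=\sum_jp_j\rho_jH_j=\iint\min\{r(t),r(u)\}\,dt\,du=2\int_0^\infty t\,r(t)\,dt=2\int_0^\infty\pi(t)\,dt.
\]

Fix $s>0$ and let $y=C(\tau)/s$. Within a block $B$, the numbers $(H_j-y_j)^+$ are nonincreasing along $\tau$. They are therefore a nonnegative combination of indicators of sets $A\cap B$, where $A$ is a prefix of $\tau$ and hence initial. Using~\eqref{eq:block} and then~\eqref{eq:price}, we get
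\[
W'\cdot(H-y)\le\sum_jW_j(H_j-y_j)^+\le\sum_jp_j\rho_j(H_j-y_j)^+\le\sum_jp_j\,\pi\big(C_j(\tau)/s\big).
\]
In $\tau$ the jobs occupy disjoint intervals that end at their completion times. So the last sum is at most $\int_0^\infty\pi(t/s)\,dt=s\,W\cdot H/2$. Hence
\[
W'\cdot C(\tau)\ge s\,W'\cdot H-\tfrac{s^2}{2}\,W\cdot H.
\]
The lemma is trivial for $W'=0$. Otherwise take $s=(W'\cdot H)/(W\cdot H)$.
\end{proof}

\subsection{Existence}

We let each agent choose weights that express her local trade-offs at the vector of horizons. The weights are scaled so that all agents have the same weighted horizon.

\begin{theorem}\label{thm:exist}
If all agents have convex preferences, then there is a $2$-proportional, and hence $2$-stable, schedule. This holds under arbitrary precedence constraints.
\end{theorem}

\begin{proof}
For $H\in[1,P]^m$ let
\[
D_a(H)=\{w\ge0:\ w\cdot H=1,\text{ and }w\cdot y\le1\text{ whenever }c_a(y)<c_a(H)\}.
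\]
This set is convex and lies in $X=\{w\ge0:\sum_jw_j\le1\}$.

It is also nonempty. This is clear if $\{y:c_a(y)<c_a(H)\}$ is empty. Otherwise that set is convex and disjoint from $H+\reals^m_{\ge0}$. A hyperplane separating the two has a nonzero normal $w\ge0$, which we scale so that $w\cdot H=1$.

Finally, $D_a$ has a closed graph. Indeed, if $H^k\to H$ and $c_a(y)<c_a(H)$, then $c_a(y)<c_a(H^k)$ for all large $k$.

Fix $\eps>0$ and let $w_0=\frac{\eps}{mP}\one$. Consider the correspondence on $X^n$ that maps $(w_1,\dots,w_n)$ to $\prod_aD_a(H(W))$, where $W=w_0+w_1+\dots+w_n$. Since $H(\cdot)$ is continuous, Kakutani's theorem gives a fixed point. At the fixed point let $H=H(W)$ and $\sigma=\sigma(W)$. Then $W\cdot H\le n+\eps$.

Fix $S$ and $\tau$. By~\eqref{eq:horizon}, $c_a(\sigma)\le c_a(H)$. So $c_a(C(\tau)/v)<c_a(\sigma)$ implies $w_a\cdot C(\tau)\le v$, which means that $b_a(\tau,\sigma)\ge w_a\cdot C(\tau)$. Lemma~\ref{lem:key} with $W'=\sum_{a\in S}w_a$ now gives
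\[
\sum_{a\in S}b_a(\tau,\sigma)\ge\frac{|S|^2}{2(n+\eps)}.
\]
There are finitely many schedules, so one of them satisfies all these inequalities for arbitrarily small $\eps$. That schedule is $2$-proportional.
\end{proof}

\subsection{Lower Bounds}

None of the instances in this section uses precedence constraints.

\begin{theorem}\label{thm:lbprop}
For every $\beta<2$ there is an instance with weighted completion time costs, and an instance with total tardiness costs, in which no schedule is $\beta$-proportional.
\end{theorem}

\begin{proof}
Let $q\ge5$ be a large integer and let $n=q^2$.

\emph{Weighted completion time.} Each agent owns one unit job, and her cost is its completion time. Given $\sigma$, let $S$ consist of the owners of the last $q$ jobs, and let $\tau$ execute these jobs first. The average break-even speed in $S$ is at most $\frac{q+1}{2(n-q+1)}$. For large $q$ this is less than $q/(\beta n)$.

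\emph{Total tardiness.} Let $K=4n^3$, $Q=nK$ and $d=(1-4/q)Q$. Each agent owns $K$ unit jobs. There are also a job $F$ of length $d$ and a job $G$ of length $nQ$. An agent's preferred schedule executes $F$, then her own jobs, then $G$, and then the other unit jobs. For her, her own jobs are due between $d$ and $d+K$, and the other unit jobs are due after $nQ$.

Fix $\sigma$, and call its last $2Q/q$ unit jobs the tail. Each tail job is late for its owner by at least $2Q/q-K\ge Q/q$. The agents who own fewer than $K/q$ tail jobs own fewer than $Q/q$ of them in total. The others thus own at least $Q/q=qK$ tail jobs, so there are at least $q$ of these agents. Let $S$ consist of $q$ of them. Each member of $S$ has tardiness at least $(K/q)(Q/q)=K^2$ in $\sigma$.

Let $\tau$ execute the jobs of the members of $S$, one member after another, then the remaining unit jobs, and then $F$ and $G$. Consider the $i$-th member and the speed $v_i=iK/d\ge1/n$. Her own jobs finish by time $d$, and all unit jobs finish by time $nQ$. So only $F$ and $G$ are late for her, by at most $2n(n+2)Q<K^2$ in total. Her break-even speed is therefore at most $v_i$. The average of the $v_i$ is $\frac{q+1}{2(q-4)}\cdot\frac qn$, which is less than $q/(\beta n)$ for large $q$.
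\end{proof}

The factor cannot be improved for the weaker property either. As in the lower bound for committees~\cite{JMW}, the agents' priorities in our instance are cyclic. The difficulty is to build such a cycle when preferences must be convex and every job must be executed.

\begin{theorem}\label{thm:lbstable}
For every $\beta<2$ there is an instance with convex, piecewise linear costs in which no schedule is $\beta$-stable.
\end{theorem}

\begin{proof}
Choose $n\ge2$ with $\gamma=\beta n/(n-1)<2$, and an even $Q$ with $\theta=\gamma\big(\frac12+\frac3{2Q}\big)<1$. For $k=1,\dots,n-1$, \emph{layer} $k$ consists of $Q$ jobs of length $(Q+1)^k$. They carry the labels $(r-\frac12)/Q$ for $r=1,\dots,Q$. For a job $j$ of layer $k$ put $\hat y_j=y_j/(Q(Q+1)^k)$.

For $h=1,\dots,n$, the schedule $\tau_h$ executes the layers in the order $1,\dots,n-1$. It sorts layer $k$ by increasing labels if $h\le k$, and by decreasing labels otherwise. All layers below $k$ together are shorter than one job of layer $k$. So, for $y=C(\tau_h)$, a job $j$ of layer $k$ with label $x$ satisfies
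\begin{equation}\label{eq:labels}
\hat y_j\le x+\tfrac3{2Q}\ \text{ if }h\le k,\qquad\quad \hat y_j\le1-x+\tfrac3{2Q}\ \text{ if }h>k.
\end{equation}

We assign to every schedule $\sigma$ an index $i(\sigma)\in\{1,\dots,n\}$ and a linear function $f_\sigma$. Let $j_k$ be the job of layer $k$ that $\sigma$ completes last, and let $x_k\ne\frac12$ be its label. Let $i=i(\sigma)$ be the least $k$ with $x_k>\frac12$, or $n$ if there is none.
\begin{itemize}
\item If $i=1$, put $f_\sigma(y)=\hat y_{j_1}$. If $i=n$, put $f_\sigma(y)=\hat y_{j_{n-1}}$.
\item Otherwise $x_{i-1}<\frac12<x_i$. Choose $\alpha\in(0,1)$ with $\alpha x_{i-1}+(1-\alpha)x_i=\frac12$, and put $f_\sigma(y)=\alpha\hat y_{j_{i-1}}+(1-\alpha)\hat y_{j_i}$.
\end{itemize}
In all cases $f_\sigma(C(\sigma))\ge1$. For $h<i$, the schedule $\tau_h$ sorts the layers involved in $f_\sigma$ increasingly, and for $h>i$ it sorts them decreasingly. So~\eqref{eq:labels} gives $f_\sigma(\gamma C(\tau_h))\le\theta$ for all $h\ne i$. It also gives $f_\sigma(\gamma C(\tau_i))\le3$.

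Let $G_i(y)$ be the maximum of $0$ and of $f_\sigma(y)-\theta$ over all $\sigma$ with index $i$. This function is convex, piecewise linear and nondecreasing. Fix $M>3/(1-\theta)$ and define
\[
c_a(y)=\sum_{i=1}^nM^{(a-i)\bmod n}\,G_i(y).
\]
Take any $\sigma$. Let $i$ be its index, and let $h$ be the cyclic successor of $i$. At the point $\gamma C(\tau_h)$ all the functions $G_1,\dots,G_n$ vanish, except possibly $G_h$. For an agent $a\ne i$ put $k=(a-i)\bmod n\ge1$. Then
\[
c_a(\gamma C(\tau_h))\le3M^{k-1}<(1-\theta)M^{k}\le c_a(\sigma).
\]
Since $1/\gamma=(n-1)/(\beta n)$, the group $N\setminus\{i\}$ blocks $\sigma$.
\end{proof}

For linear costs we can at least rule out exact stability. The proof embeds a cyclic participatory budgeting instance, of the kind used in~\cite{PPS}, into a scheduling problem.

\begin{proposition}\label{prop:empty}
There is an instance with weighted completion time costs that has no $1$-stable schedule.
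\end{proposition}

\begin{proof}
There are $16$ long jobs of length $140$. Each has $28$ supporters, whose cost is its completion time. There are also three short jobs $1,2,3$ of length $9$, and three further agents with costs $2y_1+y_2$, $2y_2+y_3$ and $2y_3+y_1$. Thus $n=451$.

Fix a schedule, and let $G$ be its last long job. It completes no earlier than $2240$. If two short jobs precede $G$, then $G$ completes no earlier than $2258$. Its supporters then block, because on their own they finish it at time $2255$.

Otherwise, by symmetry, jobs $2$ and $3$ follow $G$. The agents with costs $2y_2+y_3$ and $2y_3+y_1$ then have costs at least $6720$ and $4480$. Together with the supporters of $G$ they have speed $30/451$. They execute job $3$, then $G$, then jobs $1$ and $2$. Job $3$ finishes before $136$, job $G$ before $2240$, and jobs $1$ and $2$ before $2511$. All $30$ agents gain.
\end{proof}

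\section{Computational Results}

Theorem~\ref{thm:exist} relies on a fixed point, so it does not give an algorithm by itself. Both algorithms below allow precedence constraints. As usual, real numbers are stored with polynomially many bits, and the resulting errors are absorbed by the slack in the constants.

\subsection{Weighted Completion Time}

\begin{theorem}\label{thm:linear}
For weighted completion time costs with integer weights, a $(2+\eps)$-proportional schedule can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

By Theorem~\ref{thm:lbprop} this factor is optimal. For stability it is optimal among polynomial-time algorithms, under the variant of the Unique Games Conjecture used by Bansal and Khot~\cite{BK}. Indeed, for $n=1$ a $\beta$-stable schedule is a $\beta$-approximation for $1|\mathrm{prec}|\sum w_jC_j$.

An agent whose weights are all zero has infinite break-even speeds, so we may give her any weights. Assume therefore that every $w_a$ is nonzero and has entries at most $U$. Let $\eps<1/4$ and $w_0=\frac\eps{mP}\one$. For $x\in\reals^n$ define
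\[
\lambda_a=\frac{e^{x_a}}{mUP},\qquad W=w_0+\sum_{a\in N}\lambda_aw_a,\qquad E_a(x)=\lambda_a\,w_a\cdot H(W).
\]
We look for an $x$ at which every $E_a(x)$ is close to $1$.

\begin{lemma}\label{lem:monotone}
For all $x,\zeta\in\reals^n$ we have $\zeta\cdot(E(x+\zeta)-E(x))\ge0$, and $|\ln E_a(x+\zeta)-\ln E_a(x)|\le3\|\zeta\|_\infty$ for every $a$.
\end{lemma}

\begin{proof}
Follow the segment $x+t\zeta$ for $t\in[0,1]$. By~\eqref{eq:block}, each $\rho_j$ always equals one of the finitely many analytic functions $t\mapsto W(B)/p(B)$, where $B$ is a set of jobs. Any two of these coincide or meet finitely often, and $\rho_j$ is continuous. So $[0,1]$ splits into finitely many intervals, inside each of which the blocks and their order are fixed. It suffices to bound derivatives in $t$, written with dots, inside one such interval.

Number the blocks $B_1,B_2,\dots$ by decreasing density. Write $\rho_k$, $H_k$ and $P_k$ for the density, horizon and total length of $B_k$, and put $L_k=P_1+\dots+P_k$. Set $\lambda_0=1$ and $\zeta_0=0$, and let
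\[
\mu_{ak}=\lambda_aw_a(B_k)H_k,\qquad \mu_k=\sum_{a=0}^n\mu_{ak}=P_k\rho_kH_k=P_k\Big(L_k\rho_k+\sum_{i>k}P_i\rho_i\Big).
\]
Then $\delta_k:=\dot\rho_k/\rho_k=\sum_a\mu_{ak}\zeta_a/\mu_k$ is a weighted average of the $\zeta_a$. Also
\[
\dot E_a=\sum_k\mu_{ak}\big(\zeta_a+\dot H_k/H_k\big).
\]
Since $H_k=L_k+\sum_{i>k}P_i\rho_i/\rho_k$, we have $|\dot H_k|/H_k\le2\|\zeta\|_\infty$. This proves the second claim.

For the first claim, Jensen's inequality gives $\sum_a\mu_{ak}\zeta_a^2\ge\mu_k\delta_k^2$. With $\Delta_k=\sum_{i\le k}P_i\delta_i$ and $\Delta_0=0$, we obtain
\begin{align*}
\sum_a\zeta_a\dot E_a&\ge\sum_k\mu_k\delta_k\big(\delta_k+\dot H_k/H_k\big)=\sum_k\delta_k\dot\mu_k\\
&=\sum_k\rho_k\big(P_kL_k\delta_k^2+P_k\delta_k\Delta_{k-1}\big)\ \ge\ \frac12\sum_k\rho_k\big(\Delta_k^2-\Delta_{k-1}^2\big).
\end{align*}
The last step uses $L_k\ge P_k/2$. The final sum is nonnegative by summation by parts, because the $\rho_k$ are positive and decreasing.
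\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:linear}]
Put $\Gamma=\ln(3mUP)\ge1$, $\eta=\eps/\Gamma$, and $F(x)=E(x)+\eta x-\one$. Start from $x=0$ and repeat
\[
x\leftarrow x-\gamma F(x),\qquad\text{where }\gamma=\eta/(13n)^2.
\]
By~\eqref{eq:horizon}, $\lambda_a\le E_a(x)\le e^{x_a}$. In particular $\|F(0)\|_2\le\sqrt n$.

Suppose that $\|F(x)\|_2\le\sqrt n$. Then $E_a(x)\le2\sqrt n$ for each $a$: if $x_a<0$ then $E_a(x)\le1$, and otherwise $E_a(x)\le F_a(x)+1$. The step $\zeta=-\gamma F(x)$ has norm at most $1/3$. By Lemma~\ref{lem:monotone}, the change $\Delta F=F(x+\zeta)-F(x)$ satisfies
\[
\zeta\cdot\Delta F\ge\eta\|\zeta\|_2^2\qquad\text{and}\qquad\|\Delta F\|_2\le13n\|\zeta\|_2.
\]
Therefore
\[
\|F(x+\zeta)\|_2^2\le\big(1-2\gamma\eta+(13n\gamma)^2\big)\|F(x)\|_2^2=(1-\gamma\eta)\|F(x)\|_2^2.
\]
After $O(n^2\eta^{-2}\log(n/\eps))$ steps we reach $\|F(x)\|_2\le\eps$.

At this point $x_a>-1$, since otherwise $F_a(x)\le e^{-1}-1$. Also $x_a\le\Gamma$, since otherwise $F_a(x)\ge\lambda_a-1>2$. So $|\eta x_a|\le\eps$ and $|E_a(x)-1|\le2\eps$ for every $a$.

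We output $\sigma=\sigma(W)$. By~\eqref{eq:horizon}, $b_a(\tau,\sigma)\ge\lambda_aw_a\cdot C(\tau)/E_a(x)$. Lemma~\ref{lem:key} with $W'=\sum_{a\in S}\lambda_aw_a$ gives
\[
\sum_{a\in S}b_a(\tau,\sigma)\ge\frac{(1-2\eps)^2\,|S|^2}{2(1+2\eps)(1+3\eps)\,n}.
\]
Rescaling $\eps$ completes the proof.
\end{proof}

\subsection{Tardiness and Other Convex Costs}

Tardiness does not scale with the speed of the machine. Which jobs matter to an agent depends on how well she is served, and we do not know this in advance. We therefore let each agent keep a target level for her cost. For given targets we solve a convex program in the style of Nash welfare, and then we adjust the targets. The targets need not converge: we use the rounds in which a target is low to serve the agent, and the rounds in which it is high to refute her objections.

\begin{theorem}\label{thm:convex}
Suppose that each $c_a$ is a convex nondecreasing function with $c_a(0)=0$, takes integer values at integer points, and can be evaluated in polynomial time. Then a $30$-proportional schedule can be computed in polynomial time. In particular, this holds for total tardiness.
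\end{theorem}

The mixing argument in Step~3 below is adapted from analyses of Nash welfare~\cite{FMS,MMS}. The Lipschitz test functions in Step~1 are borrowed from weak calibration~\cite{KF}.

\begin{proof}
Let $\eps=10^{-3}$, $\kappa=2e^{1+6\eps}<6$ and $V=10^5nP$. We first add $(\|y\|_\infty-V)^+$ to every cost. This preserves the hypotheses and the costs of all schedules. It changes $c_a(C(\tau)/v)$ only if $v<P/V$, so it raises each break-even speed by at most $10^{-5}/n$. It therefore suffices to find a $29.92$-proportional schedule for the modified costs. We will use that $c_a(\theta y)\le\theta c_a(y)$ for $\theta\in[0,1]$.

\medskip\noindent\emph{The convex program.}
We work with logarithms of completion times, and apply $\exp$ and $\ln$ to vectors coordinatewise. Let $Z$ be the set of all $z\in[0,\ln P]^m$ such that $z_i\le z_j$ whenever $i\prec j$, and
\begin{equation}\label{eq:Z}
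\sum_jp_j(\ln t-z_j)^+\le t\qquad\text{for all }t\in(0,P].
\end{equation}
This set is convex. It contains $\ln C(\tau)$ for every schedule $\tau$, because $\int_0^t\ln(t/u)\,du=t$. It has a polynomial-time separation oracle, because between consecutive values $e^{z_j}$ the difference of the two sides of~\eqref{eq:Z} is an explicit concave function of $t$.

For a \emph{level} $L\in\reals$ define
\[
\Phi_{a,L}(z)=\ln\,\inf\{v>0:\ c_a(\kappa e^z/v)\le e^L\}.
\]
This function is nondecreasing in $z$ and nonincreasing in $L$, and $\Phi_{a,L}(z+u\one)=\Phi_{a,L}(z)+u$. The infimum is the gauge of a downward closed convex set, evaluated at $e^z$. Such a gauge is a supremum of linear forms with nonnegative coefficients. Hence $\Phi_{a,L}$ is a supremum of log-sum-exp functions, and so it is convex. It can be evaluated by binary search.

Let $U=\max\{1,\max_ac_a(6P\one)\}$ and $\Gamma=\ln(V+eU)$. For $z\in Z$ and $L\in[-1,\ln U+1]$ we have $|\Phi_{a,L}(z)|\le\Gamma$. Indeed, $v=eU$ is feasible in the infimum, and the term that we added to the cost forces $v\ge1/(V+eU)$. Moreover, $\Phi_{a,L}(z)\le0$ if $L\ge\ln U$.

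\medskip\noindent\emph{The algorithm.}
Let $\eta=\eps^2/\Gamma^2$, and let $R$ be the least even integer with $R\ge2\Gamma/(\eta\eps)$. Start with $L_a^1=0$ for all $a$. In each round $r=1,\dots,R$:
\begin{enumerate}
\item Find $z^r\in Z$ that minimizes $\sum_a\Phi_{a,L_a^r}(z)$ up to an additive error $\eps$. This takes polynomial time by the ellipsoid method~\cite{GLS}.
\item Put $x_a^r=\Phi_{a,L_a^r}(z^r)$ and $L_a^{r+1}=\max\{-1,\,L_a^r+\eta x_a^r\}$.
\end{enumerate}
Let $\tilde z_j$ be the mean of the $R/2$ smallest numbers among $z_j^1,\dots,z_j^R$. Then $\tilde z_i\le\tilde z_j$ whenever $i\prec j$. Output a schedule $\sigma$ that executes the jobs in nondecreasing order of $\tilde z$.

By the bounds on $\Phi$, all levels stay in $[-1,\ln U+1]$, an interval of length at most $2\Gamma$. Let $M_a$ be a median of $L_a^1,\dots,L_a^R$.

\medskip\noindent\emph{Step 1: the adjustments cancel.}
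Let $\varphi\colon\reals\to[0,1]$ be $(1/\eps)$-Lipschitz. We claim that
\begin{equation}\label{eq:cal}
\frac1R\sum_r\varphi(L_a^r)\,x_a^r\le2\eps,
\end{equation}
and that the left-hand side is at least $-2\eps$ if $\varphi$ vanishes on $(-\infty,-1]$.

Let $\Psi$ be an antiderivative of $\varphi$. The difference $\Psi(L_a^r+\eta x_a^r)-\Psi(L_a^r)$ is within $\eta^2\Gamma^2/(2\eps)=\eta\eps/2$ of $\eta\varphi(L_a^r)x_a^r$. Also $\Psi(L_a^r+\eta x_a^r)\le\Psi(L_a^{r+1})$, with equality if $\varphi$ vanishes on $(-\infty,-1]$. Summing over $r$ proves both claims, since $|\Psi(L_a^{R+1})-\Psi(L_a^1)|\le2\Gamma\le\eta\eps R$.

\medskip\noindent\emph{Step 2: every agent reaches her median level.}
First we show that $C(\sigma)\le2e\cdot e^{\tilde z}$. Fix a job $j$ and put $t=e^{1+\tilde z_j}$. If $t>P$, then clearly $C_j(\sigma)\le2t$. Otherwise, every job $k$ with $\tilde z_k\le\tilde z_j$ satisfies $\frac1R\sum_r(\ln t-z_k^r)^+\ge\frac12$, as its $R/2$ smallest values show. Averaging~\eqref{eq:Z} over the rounds, we see that these jobs have total length at most $2t$. So again $C_j(\sigma)\le2t$.

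Now fix an agent $a$. Let $\varphi$ equal $1$ up to $M_a$, equal $0$ from $M_a+\eps$ on, and be linear in between. Let $\bar z$ be the average of the vectors $z^r$ with weights proportional to $\varphi(L_a^r)$. Since $\sum_r\varphi(L_a^r)\ge R/2$, each round has weight at most $2/R$. Hence $\tilde z\le\bar z$.

Every round of positive weight has $\Phi_{a,M_a+\eps}(z^r)\le x_a^r$. So convexity and~\eqref{eq:cal} give $\Phi_{a,M_a+\eps}(\bar z)\le4\eps$, that is, $c_a(\kappa e^{\bar z-4\eps\one})\le e^{M_a+\eps}$. As $C(\sigma)\le\kappa e^{\bar z-6\eps\one}$, we conclude that
\begin{equation}\label{eq:served}
c_a(\sigma)\le e^{M_a-\eps}.
\end{equation}

\medskip\noindent\emph{Step 3: no group can do much better.}
Fix $S$ and $\tau$, and write $b_a=b_a(\tau,\sigma)$. We may assume that $b_a<\infty$ for all $a\in S$. Then $c_a(\sigma)>0$, so $c_a(\sigma)\ge1$ by integrality, and $M_a-\eps\ge0$ by~\eqref{eq:served}.

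For $a\in S$, take the function that equals $0$ up to $M_a-\eps$, equals $1$ from $M_a$ on, and is linear in between. Scale it by a factor in $[\frac12,1]$ so that its values $\varphi_a^r$ at the levels $L_a^r$ have mean exactly $\frac12$. For $a\notin S$ put $\varphi_a^r=0$. If $\varphi_a^r>0$, then $e^{L_a^r}\ge c_a(\sigma)$ by~\eqref{eq:served}, and hence
\[
\Phi_{a,L_a^r}(\ln C(\tau))\le\ln(\kappa b_a).
\]

Let $\delta=|S|/(2n)$. In round $r$, consider giving a fraction $\delta$ of the machine to $\tau$. Formally, let
\[
z'_j=\min\{z_j^r-\ln(1-\delta),\ \ln C_j(\tau)-\ln\delta,\ \ln P\}.
\]
This vector lies in $[0,\ln P]^m$ and respects $\prec$. For $t\le P$ we have
\[
(\ln t-z_j')^+\le\big(\ln((1-\delta)t)-z_j^r\big)^++\big(\ln(\delta t)-\ln C_j(\tau)\big)^+,
\]
so $z'$ satisfies~\eqref{eq:Z}. Thus $z'\in Z$.

For every agent, $\Phi_{a,L_a^r}(z')\le x_a^r-\ln(1-\delta)$. If $\varphi_a^r>0$, then also $\Phi_{a,L_a^r}(z')\le\ln(\kappa b_a/\delta)$. We combine these two bounds with weights $1-\varphi_a^r$ and $\varphi_a^r$. Since $z^r$ is optimal up to $\eps$,
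\[
\sum_{a\in S}\varphi_a^rx_a^r\le\eps-\Big(n-\sum_{a\in S}\varphi_a^r\Big)\ln(1-\delta)+\sum_{a\in S}\varphi_a^r\ln\frac{\kappa b_a}{\delta}.
\]
Average over the rounds. By Step~1 the left-hand side is at least $-2\eps|S|$. The middle term becomes $-n(1-\delta)\ln(1-\delta)\le n\delta=|S|/2$. Hence
\[
\frac1{|S|}\sum_{a\in S}\ln\frac{\kappa b_a}{\delta}\ge-1-6\eps.
\]
So the geometric mean of the $b_a$, and therefore also their arithmetic mean, is at least
\[
\frac{\delta}{\kappa e^{1+6\eps}}=\frac{|S|}{4e^{2+12\eps}\,n}>\frac{|S|}{29.92\,n}.\qedhere
\]
\end{proof}

\section{Discussion and Conclusions}

The PTA Condorcet principle extends from pairs of jobs to whole schedules once we regard the speed of the machine as a resource that the agents own in equal parts. The extension cannot always be met exactly. For convex preferences it can always be met up to a factor of two, and this is the best possible. The guarantee does not depend on the number of agents, the lengths of the jobs, or the dependencies between them. A slow machine delays every job, so the guarantee has the most force when agents differ in which jobs they consider urgent.

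Our results leave three gaps. For tardiness, a $2$-proportional schedule exists, but we can only compute a $30$-proportional one. For weighted completion times, the optimal factor for proportionality is $2$, but for stability we only know that it lies in $(1,2]$; we do not know the optimal factor for stability under tardiness either. Finally, our proofs use monotonicity and convexity, so they do not cover the number of late jobs or penalties for earliness. It would also be interesting to find the optimal factors for several machines and for jobs with release dates.

\end{document}
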